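# Convergence of the Two-Particle Irreducible Expansion for Classical Stochastic Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-particle irreducible (2PI) effective action provides, at every order, self-consistent equations for the mean, covariance and response of a stochastic process. We prove that these approximations converge. The result holds in any finite dimension, for additive noise and a stable linear drift perturbed by a sufficiently small non-linearity of at most linear growth. No smoothness of the non-linearity is needed. The equations of every order have a global solution with a positive covariance, and their error decreases geometrically with the order, uniformly in time. A class of non-Gaussian initial states is included. For a quadratic non-linearity, the 2PI series is shown to diverge. Saturating that non-linearity restores convergence and reproduces the non-escaping process to exponential accuracy.

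## 1 Introduction

The first two cumulants of a non-linear stochastic differential equation (SDE) do not obey closed equations. Bode [1] obtained a systematic closure by applying the second Legendre transform [2, 3] to the Martin-Siggia-Rose (MSR) path integral [4]. He worked out the equations to second order for a quadratic drift with Gaussian initial data and found good agreement with simulations. One motivation for the method is the expectation that its error stays controlled at all times. Related closures have since been solved for stochastic fluids [5] and for volatility models [6], where the errors of the first few orders were measured numerically. These works do not prove that the truncated equations have global solutions, or that the solutions approach the true statistics as the order grows.

Self-consistency alone guarantees neither property. Expansions in dressed propagators can converge to a wrong answer [7], and so can the solutions of the truncated equations [8]. Rossi et al. [9] gave a sufficient condition against this, formulated with an auxiliary complex coupling and counterterms. For finite-dimensional Gibbs measures, Lin and Lindsey [10] constructed the 2PI functional rigorously and identified its diagrams as an asymptotic series. Out of equilibrium, Cornean, Moldoveanu and Pillet [11] constructed the retarded self-energy of interacting fermions as a function of the coupling. We are not aware of a convergence theorem for the self-consistent expansion of a non-linear SDE.

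Here we prove such a theorem. At order $N$, the error in the mean, the two-time covariance and the response is at most $C(|g|/g_0)^{N+1}$, where $g$ is the coupling. The constants are independent of $N$, of time and of the shape of the non-linearity. Discontinuous forces and potentials with many minima are allowed. For a bounded force, any coupling is admissible once the noise is strong enough.

Convergence of the bare series is not enough for this purpose. Dressed propagators are not Markovian, so inverting the Legendre transform requires bounds, uniform in time, for a process with complex memory and complex colored noise. We obtain them from an energy estimate for a hierarchy of backward Kolmogorov equations. The hierarchy is modeled on those used for open quantum systems [12], for which energy methods appear in [13]. The use of a complex coupling follows [9].

Section 2 defines the expansion and proves the convergence theorem. Section 3 applies it to bounded forces and to the quadratic model of [1]. Section 4 discusses its limits.

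## 2 Effective-Action Formalism

We study the process in $\mathbb R^d$ given by

$$
dx=[Ax+gf(x)]\,dt+D^{1/2}dW,\qquad |f(x)|\le 1+|x|. \tag{1}
$$

The eigenvalues of $A$ have negative real parts, $D$ is positive definite, and $f$ is Borel measurable. By Girsanov's theorem, Eq. (1) has a weak solution that is unique in law [14, Sec. 5.3]. The initial law is proportional to

$$
e^{-gU(x)}\,\mathcal N(m_0,F_0)(dx),\qquad F_0>0,\quad U\in C^1,\quad |\nabla U(x)|\le1+|x|. \tag{2}
$$

Gaussian initial data correspond to $U=0$. We write $m(t)$ for the mean, $F(t,s)$ for the covariance, and $R(t,s)$ for the response of the mean to a force applied at time $s$. In the notation of [1], $G^R=-iR$. Throughout section 2, constants depend only on $A,D,m_0,F_0$.

It is convenient to pass to a normal form. Let $m^0(t)$ and $F^0(t)$ be the mean and equal-time covariance at $g=0$. Both are bounded with bounded derivatives, and $F^0(t)$ is uniformly positive. We use $F^0(t)^{-1/2}(x-m^0(t))$ as the new variable. After rescaling time, $g$ and $f$ by fixed factors, Eq. (1) keeps its form, with bounded time-dependent matrices $A,D$ and

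$$
A(t)+A(t)^T=-D(t),\qquad D(t)\ge6,\qquad |f(t,x)|\le1+|x|. \tag{3}
$$

The first relation says that the Ornstein-Uhlenbeck process at $g=0$ has the standard normal law $\gamma$ at all times. Cumulants and self-energies transform linearly under this change of variables.

For $t<0$ we set $A=-3$, $D=6$ and $gf=-3g\nabla U$, and let the process be stationary. Its law at $t=0$ is then Eq. (2). Preparing correlated states by a prehistory is a familiar device in non-equilibrium field theory (see [15]). Time now runs over $\mathbb R$, and the bare response $R_0=(\partial_t-A)^{-1}$ satisfies $|R_0(t,s)|\le e^{-3(t-s)}$ in operator norm.

### 2.1 Martin-Siggia-Rose Formalism with Sources

Products of two-time kernels denote integral operators, and $T$ as a superscript transposes both times and indices. For $\kappa\in\{1/2,1\}$ define the weight

$$
w_\kappa(\tau)=(1+\kappa\tau/2)e^{\kappa\tau},\qquad \tau\ge0 .
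$$

It satisfies

$$
\kappa\le \frac{w_\kappa'}{w_\kappa}\le\frac{3\kappa}2,\qquad 
\int_0^\tau\frac{w_\kappa(\tau)^2\,d\sigma}{w_\kappa(\sigma)^2\,w_\kappa(\tau-\sigma)^2}\le\frac8\kappa . \tag{4}
$$

The second bound follows from $\frac{1+\xi+\zeta}{(1+\xi)(1+\zeta)}\le\frac1{1+\xi}+\frac1{1+\zeta}$ for $\xi,\zeta\ge0$.

For a causal kernel $k(t,s)$, which vanishes for $s>t$, let

$$
\|k\|^2=\operatorname*{ess\,sup}_t\int_{-\infty}^t w_1(t-s)^2\,|k(t,s)|^2\,ds ,
$$

where $|\cdot|$ is the Frobenius norm. A symmetric kernel $K=K^T$ is given the norm of its causal part $K_<$. For causal $k$ and $l$,

$$
\|kl\|\le\sqrt8\,\|k\|\|l\|,\qquad \|(kl^T)_<\|\le\|k\|\|l\|. \tag{5}
$$

Indeed, the Cauchy-Schwarz inequality and Eq. (4) give

$$
w_1(t-r)^2|kl(t,r)|^2\le8\int w_1(t-s)^2|k(t,s)|^2\,w_1(s-r)^2|l(s,r)|^2\,ds ,
$$

which we integrate first over $r$. Similarly,

$$
|kl^T(t,s)|^2\le\|l\|^2\int_{r<s}|k(t,r)|^2\,w_1(s-r)^{-2}\,dr .
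$$

Here we multiply by $w_1(t-s)^2\le w_1(t-r)^2$ and integrate first over $s$.

Let $X$ be the complex Banach space of triples $u=(b,\rho,K)$, where $b\in L^\infty(\mathbb R;\mathbb C^d)$, $\rho$ is causal and $K$ is symmetric. Its norm is the sum of the three norms. Each triple defines a set of cumulants $G(u)$ by

$$
m=R_0b,\qquad R=R_0(1+\rho),\qquad F=R_0(D+K)R_0^T . \tag{6}
$$

The one- and two-point sources of the 2PI construction change the Gaussian part of the MSR action. We need only those sources that preserve causality, so that averages of response fields alone vanish. If they change the bare cumulants to $G(u)$, the path integral is that of the Langevin equation

$$
R_0^{-1}x=b+g(1+\rho)f+\eta,\qquad \langle\eta\eta^T\rangle=D+K. \tag{7}
$$

An external force enters Eq. (7) in the same way as $gf$. As usual, averages $\langle\cdot\rangle$ are defined by expanding the MSR weight about the Ornstein-Uhlenbeck process.

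Three averages will be needed:

$$
a(t)=\langle f_t\rangle,\qquad T(t,s)=\frac{\delta a(t)}{\delta b(s)},\qquad Y(t,s)=\langle f_tf_s^T\rangle-a(t)a(s)^T,
$$

where $f_t=f(t,x(t))$. Gaussian integration by parts gives $\langle f\eta^T\rangle=T(D+K)$. Taking the mean, response and covariance of Eq. (7), we find that the full cumulants are $G(u')$ with

$$
\begin{aligned}
b'&=b+g(1+\rho)a,\\
\rho'&=\rho+g(1+\rho)T(1+\rho),\\
K'&=K+g(1+\rho)T(D+K)+g(D+K)T^T(1+\rho)^T+g^2(1+\rho)Y(1+\rho)^T .
\end{aligned}\tag{8}
$$

We denote this map from bare to full cumulants by $u'=\Psi_g(u)$.

### 2.2 Second Legendre Transform

The second Legendre transform eliminates the sources in favor of the full cumulants. Given $u=(b,\rho,K)$, we therefore solve $\Psi_g(v)=u$ for $v=(b_v,\rho_v,K_v)$. This is possible order by order in $g$ because $\Psi_0$ is the identity.

The self-energy is the difference between the inverse propagators of $G(v)$ and $G(u)$. Together with the corresponding term in the equation for the mean, its components are

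$$
\begin{aligned}
\Sigma^m&=g\,a(g,v),\\
\Sigma^RR_0&=(1+\rho_v)^{-1}-(1+\rho)^{-1},\\
\Sigma^F&=E(u)-E(v),\qquad E(u)=(1+\rho)^{-1}(D+K)(1+\rho)^{-T}.
\end{aligned}\tag{9}
$$

We collect them in

$$
S(g,u)=(\Sigma^m,\Sigma^RR_0,\Sigma^F)=\sum_{n\ge1}g^nS_n(u).
$$

For a rough $f$, only the product $\Sigma^RR_0$ needs to be a function. Stationarity of the effective action gives the Dyson equations

$$
(\partial_t-A)m=\Sigma^m,\qquad(\partial_t-A-\Sigma^R)R=1,\qquad F=R(D+\Sigma^F)R^T. \tag{10}
$$

The *equations of order $N$* are Eqs. (10) with $S$ replaced by $\sum_{n\le N}g^nS_n$.

The classical theorem on the second Legendre transform [2, 3] identifies $S_n$, at the level of formal series, with the sum of skeleton diagrams with $n$ vertices and full lines $R,F$. For illustration, take $d=1$ and smooth $f$. Let $\mathbb E_G$ be the Gaussian average with cumulants $m,F$, and set $J_t=\mathbb E_Gf_t'$ and $\tilde f_t=f_t-\mathbb E_Gf_t-J_t(x(t)-m(t))$. Through second order, the diagrams sum to

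$$
\begin{aligned}
\Sigma^m(t)&=g\,\mathbb E_Gf_t+g^2\int R(t,r)\,\mathbb E_G[\tilde f_t'\tilde f_r]\,dr,\\
\Sigma^R(t,s)&=\delta(t-s)\Big\{gJ_t+g^2\int R(t,r)\,\mathbb E_G[\tilde f_t''\tilde f_r]\,dr\Big\}+g^2R(t,s)\,\mathbb E_G[\tilde f_t'\tilde f_s'],\\
\Sigma^F(t,s)&=g^2\,\mathbb E_G[\tilde f_t\tilde f_s].
\end{aligned}
$$

For $f=x^2$ these become $g(m^2+F(t,t))$, $2gm\,\delta(t-s)+4g^2R(t,s)F(t,s)$ and $2g^2F(t,s)^2$, which reproduces the equations of [1]. The proof of the following theorem uses only the definition (9).

**Theorem 1.** *There are constants $g_0>g_1>0$ and $\ell,c,C>0$, depending only on $A,D,m_0,F_0$, with the following properties.*

*(a) The self-energy $S(g,u)\in X$ is holomorphic for $|g|<g_0$ and $\|u\|<2\ell$, and $\|S_n(u)\|\le Cg_0^{-n}$. For real $|g|\le g_1$, the exact cumulants of the SDE solve Eqs. (10) with the summed series.*

*(b) For real $|g|\le g_1$ and every $N\ge1$, the equations of order $N$ have exactly one solution with $\|u\|\le\ell$. The solution $(m_N,R_N,F_N)$ is real and exists for all times, and $F_N$ is a positive semi-definite kernel. If $U=0$, it starts from $m_0,F_0$.*

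*(c) For all $N\ge1$ and $t,s\ge0$, this solution satisfies*

$$
\begin{aligned}
&|m_N(t)-m(t)|+e^{c|t-s|}|F_N(t,s)-F(t,s)|\\
&\qquad+\Big(\int_0^te^{2c(t-r)}|R_N(t,r)-R(t,r)|^2dr\Big)^{1/2}\le C\Big(\frac{|g|}{g_0}\Big)^{N+1}.
\end{aligned}
$$

### 2.3 Uniform Bounds on the Perturbation Series

We first organize the MSR series of Eq. (7) by reading each term backward in time. In an Ornstein-Uhlenbeck average, a response field at time $s$ differentiates with respect to a displacement of $x(s)$. It therefore acts as a gradient on the conditional expectation of everything later than $s$. The local terms $b+gf$ act as $(b+gf)\cdot\nabla$. The non-local terms $g\rho(s,r)$ and $K(s,r)$, with $r<s$, apply a gradient at time $s$ and leave one operation pending until time $r$. That operation is multiplication by $f$ in the first case and a second gradient in the other.

Label a pending operation by $p=(r,\alpha)$ with $\alpha=1,\dots,2d$. For $i\le d$, let $O_i$ be multiplication by $f_i$ and let $O_{d+i}=\partial_i$. Let $k(s,p)\in\mathbb C^d$ be column $\alpha$ of the matrix $(g\rho(s,r),K(s,r))$. Integrals over $p$ include the sum over $\alpha$.

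The terms with $n$ pending operations form a function $\psi_n(s;p_1,\dots,p_n)$ of $x$, symmetric in the $p_j$ and defined for $r_j\le s\le t$. These functions obey

$$
-\partial_s\psi_n=\mathcal L_s\psi_n+(Q\psi)_n,\qquad \mathcal L_s=(Ax)\cdot\nabla+\tfrac12\operatorname{tr}(D\nabla^2), \tag{11}
$$

$$
\begin{aligned}
(Q\psi)_n={}&(b+gf)\cdot\nabla\psi_n+\sum_{j=1}^nk(s,p_j)\cdot\nabla\psi_{n-1}(s;\{p_i\}_{i\ne j})\\
&+\sum_\alpha O_\alpha\psi_{n+1}(s;p_1,\dots,p_n,(s,\alpha)).
\end{aligned}\tag{12}
$$

For terminal data $\psi(t)=\varphi=(\varphi_n)$, we solve Eq. (11) by iterating in $Q$ and put

$$
\Lambda_t(\varphi)=\lim_{s\to-\infty}\gamma(\psi_0(s)),
$$

where $\gamma(\chi)=\int\chi\,d\gamma$. If only $\varphi_0$ is non-zero, the iteration lists every term of the MSR series once, and $\Lambda_t(\varphi)=\langle\varphi_0(x(t))\rangle$.

Let $\psi^i$ start from $\varphi_0=f_i(t,\cdot)$. Splitting the time-ordered terms at $s<t$ gives

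$$
\begin{gathered}
a_i(t)=\Lambda_t(f_i),\qquad T_{ij}(t,s)=\Lambda_s(\partial_j\psi^i(s)),\\
Y_{ij}(t,s)=\Lambda_s\big((f_j(s,\cdot)-a_j(s))\,\psi^i(s)\big).
\end{gathered}\tag{13}
$$

To estimate these series, write $\|\chi\|$ for the norm of a function of $x$ in $L^2(\gamma)$, and set

$$
\|\chi\|_n^2=\|\nabla\chi\|^2+(n+1)\|\chi\|^2 .
$$

The dual norm is $\|\cdot\|_{n*}$. We use the Gaussian Poincaré inequality $\|\chi-\gamma(\chi)\|\le\|\nabla\chi\|$. We also use $\|(x_i-\partial_i)\chi\|^2=\|\partial_i\chi\|^2+\|\chi\|^2$. This identity shows that multiplication by $1+|x|$ and the adjoint $x_i-\partial_i$ of $\partial_i$ are bounded from $H^1(\gamma)$ to $L^2(\gamma)$. By duality, uniformly in $n$,

$$
\|O_\alpha\chi\|_{n*}\le C\|\chi\|,\qquad\|\chi\|_{n*}\le(n+1)^{-1/2}\|\chi\|. \tag{14}
$$

Fix $w=w_\kappa$ and a number $M\ge1$, to be chosen below. For a non-negative family $H_n(p_1,\dots,p_n)$, define

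$$
I_s[H]=\sum_{n\ge0}\frac{M^n}{n!}\int_{r_j<s}dp_1\cdots dp_n\,\prod_{j=1}^nw(s-r_j)^2\,H_n ,
$$

and let $|\varphi|_s^2=I_s[\|\varphi_n\|^2]$. Put $\chi_n^\sharp=\chi_n-\gamma(\chi_n)$ for $n=0,1$, and $\chi_n^\sharp=\chi_n$ for $n\ge2$. Solutions and inhomogeneous terms are measured by

$$
\begin{aligned}
\mathsf N(\chi)^2={}&\int_{-\infty}^t w(t-s)^2\Big\{I_s\big[\|\chi_n^\sharp\|_n^2\big]+M\,I_s\Big[\sum_\alpha\|\chi_{n+1}(s;\cdot\,,(s,\alpha))\|^2\Big]\Big\}ds\\
&+M\int_{r<t}dp\;w(t-r)^2\sup_{r\le s\le t}|\gamma(\chi_1(s;p))|^2,\\
\mathsf N_*(q)^2={}&\int_{-\infty}^tw(t-s)^2\,I_s\big[\|q_n\|_{n*}^2\big]\,ds .
\end{aligned}
$$

**Lemma 2.** *The solution of $-\partial_s\chi_n=\mathcal L_s\chi_n+q_n$ with $\chi(t)=\varphi$ satisfies*

$$
\mathsf N(\chi)+\Big|\lim_{s\to-\infty}\gamma(\chi_0(s))\Big|\le C\big(|\varphi|_t+\mathsf N_*(q)\big),
$$

*with $C$ independent of $t$ and $M$.*

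*Proof.* By Eq. (3), $\Omega=A+D/2$ is antisymmetric and $\mathcal L_s=-\frac12\nabla^*\!\cdot D\nabla+(\Omega x)\cdot\nabla$. This defines a bounded form on $H^1(\gamma)$, and

$$
2\operatorname{Re}\langle\chi,\mathcal L_s\chi\rangle\le-6\|\nabla\chi\|^2,\qquad \mathcal L_s1=0,\qquad\gamma(\mathcal L_s\chi)=0 .
$$

For fixed $n$ and almost every $p_1,\dots,p_n$, Lions' theorem on parabolic equations [16, Ch. 3] gives a unique solution on $\max r_j\le s\le t$. It is continuous in $L^2(\gamma)$ and obeys the energy identity. In particular, the boundary values in Eq. (12) are well defined.

Let $V=w(t-s)^2\prod_jw(s-r_j)^2$. Eq. (4) gives $-\partial_s\ln V\le(3-2n)\kappa$, and hence

$$
-\partial_s\big(V\|\chi_n^\sharp\|^2\big)\le V\Big\{(3-2n)\kappa\|\chi_n^\sharp\|^2-6\|\nabla\chi_n^\sharp\|^2+2\|\chi_n^\sharp\|_n\|q_n\|_{n*}\Big\}.
$$

The first two terms in braces sum to at most $-\frac16\|\chi_n^\sharp\|_n^2$. For $n\ge2$, this follows from $(3-2n)\kappa\le-(n+1)/6$. For $n\le1$, it follows from the Poincaré inequality. Therefore

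$$
-\partial_s\big(V\|\chi_n^\sharp\|^2\big)+\tfrac1{12}V\|\chi_n^\sharp\|_n^2\le12\,V\|q_n\|_{n*}^2 .
$$

Integrate over $s$ from $\max r_j$ to $t$, taking the lower limit to be $-\infty$ for $n=0$. Then integrate over the $p_j$ and sum with the factors $M^n/n!$. This bounds the first term of $\mathsf N(\chi)^2$. By symmetry in the $p_j$ and $w(0)=1$, the boundary values at $s=\max r_j$ give the second term, except for the contribution of $\gamma(\chi_1)$.

For $n=0,1$, the means satisfy

$$
\gamma(\chi_n(s))=\gamma(\varphi_n)+\int_s^t\gamma(q_n(s'))\,ds',\qquad|\gamma(q_n)|\le\sqrt2\,\|q_n\|_{n*}.
$$

For $n=1$, the Cauchy-Schwarz inequality and Eq. (4) yield

$$
w(t-r)^2\Big(\int_r^t|\gamma(q_1)|\,ds'\Big)^2\le\frac{16}\kappa\int_r^tw(t-s')^2w(s'-r)^2\|q_1\|_{1*}^2\,ds' .
$$

Integrating over $p$ bounds the last term of $\mathsf N(\chi)^2$, and with it the remaining boundary contribution. For $n=0$, the limit exists and is bounded as claimed because $1/w$ is square integrable. ∎

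**Lemma 3.** *There is $\ell>0$ such that the series (13) converge for complex $|g|<8\ell$ and $\|u\|<8\ell$. They define a bounded holomorphic map $(g,u)\mapsto(a,T,Y)\in X$.*

*Proof.* We estimate the three terms of Eq. (12) in $\mathsf N_*$. By Eq. (14), the first is at most $C(|g|+\|b\|_\infty)\mathsf N(\psi)$, and the third is at most $CM^{-1/2}\mathsf N(\psi)$. For the second,

$$
\Big\|\sum_jk(s,p_j)\cdot\nabla\psi_{n-1}\Big\|_{n*}^2\le\frac n{n+1}\sum_j|k(s,p_j)|^2\,\|\nabla\psi_{n-1}(s;\{p_i\}_{i\neq j})\|^2 .
$$

Integration over $p_j$ gives a factor of at most $\|k\|^2$, since $w_\kappa\le w_1$. The sum over $j$ turns $M^n/n!$ into $M\cdot M^{n-1}/(n-1)!$. Altogether,

$$
\mathsf N_*(Q\psi)\le C\Big(|g|+\|b\|_\infty+\sqrt M\,(|g|\|\rho\|+\|K\|)+M^{-1/2}\Big)\mathsf N(\psi).
$$

Choose first $M$ large and then $\ell$ small. By Lemma 2, each iteration in $Q$ then reduces $\mathsf N$ by a factor of at least two, for both values of $\kappa$. Consequently,

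$$
\mathsf N(\psi)+|\Lambda_t(\varphi)|\le C|\varphi|_t \tag{15}
$$

uniformly in $t$. Since $\|f_i(t,\cdot)\|\le C$, this bounds $a$. Taking $\kappa=1$, we also get

$$
\int_{-\infty}^t w_1(t-s)^2|T(t,s)|^2ds\le C\sum_i\int_{-\infty}^t w_1(t-s)^2|\nabla\psi^i(s)|_s^2\,ds\le C .
$$

For $Y$, decompose $\psi^i(s)$ into $\psi^{i\sharp}(s)$ and the two means $\gamma(\psi_0^i)$ and $\gamma(\psi_1^i)$.

- The mean $\gamma(\psi_0^i)$ drops out of Eq. (13), because $\Lambda_s(1)=1$ and $\Lambda_s(f_j)=a_j(s)$.
- The part $\psi^{i\sharp}$ is bounded in the same way as for $T$, since $f_j-a_j$ maps $H^1(\gamma)$ boundedly into $L^2(\gamma)$.
- For the mean $\gamma(\psi_1^i)$, we apply Eq. (15) to $\Lambda_s$ with the weaker weight $w_{1/2}$.

Since $w_1(t-s)\le e^{-(s-r)}w_1(t-r)$ for $r<s<t$, the last contribution to $\|Y\|^2$ is bounded by a constant times

$$
\begin{aligned}
&\int_{-\infty}^t ds\,w_1(t-s)^2\int_{r<s}dp\;w_{1/2}(s-r)^2\,|\gamma(\psi_1^i(s;p))|^2\\
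&\qquad\le\int_0^\infty e^{-2\tau}w_{1/2}(\tau)^2\,d\tau\int_{r<t}dp\;w_1(t-r)^2\sup_s|\gamma(\psi_1^i(s;p))|^2 .
\end{aligned}
$$

The first integral is finite, and the second is controlled by $\mathsf N(\psi^i)^2$ with $\kappa=1$.

The same estimates apply to each term of the iterations, with geometrically decreasing constants. Each term is a continuous polynomial in $(g,u)$. The sums converge uniformly and are therefore holomorphic. ∎

**Lemma 4.** *For small real $g$, the exact cumulants of the SDE are $G(\Psi_g(0))$.*

*Proof.* Take $\rho=K=0$, and let $b$ be real, small and compactly supported. For terminal data $\varphi_0$, only $\psi_0$ is non-zero, and Eq. (11) is the backward Kolmogorov equation of the SDE with the extra force $b$. If $f$ and $\varphi_0$ are smooth and compactly supported in $x$, then

$$
\psi_0(s,x)=\mathbb E[\varphi_0(x(t))\mid x(s)=x]. \tag{16}
$$

A general $f$ is an almost-everywhere limit of such functions with the same growth bound. Their Girsanov densities converge in probability and have mean one, so they converge in $L^1$. The moments of $x(t)$ are bounded along the sequence. Thus the right-hand side of Eq. (16) converges. On the left, every term of the iteration converges by dominated convergence, and the geometric bounds are uniform. Eq. (16) therefore holds for general $f$ and almost every $(s,x)$. Approximation in $L^2(\gamma)$ extends it to $\varphi_0$ of polynomial growth.

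For negative $s$ before the support of $b$, the law of $x(s)$ is proportional to $e^{-gU}\gamma$. Its density lies in $L^2(\gamma)$ for small $g$. By Eq. (15), $\|\psi_0(s)-\gamma(\psi_0(s))\|\to0$ along a sequence $s\to-\infty$. Averaging Eq. (16) gives $\mathbb E\,\varphi_0(x(t))=\Lambda_t(\varphi)$.

Differentiation in $b$ and the Markov property now identify $a,T,Y$ at $u=0$ with the exact mean, response and covariance of $f_t$. Differentiating the Girsanov density in $b$ gives $\mathbb E[f\eta^T]=TD$. Finally, $x=R_0(gf+\eta)$, so the exact cumulants are given by Eqs. (6) and (8) with $u=0$. ∎

### 2.4 Convergence of the Self-Consistent Equations

We now prove Theorem 1. Decrease $\ell$ so that $(1+\rho)^{-1}$ is given by a uniformly convergent Neumann series for $\|\rho\|<8\ell$. By Lemma 3 and Eq. (5),

$$
\Psi_g(v)=v+g\,\Theta(g,v),
$$

where $\Theta$ is holomorphic and bounded by some $B$ for $|g|,\|v\|<8\ell$. Cauchy's estimate bounds its Lipschitz constant on $\|v\|\le4\ell$ by $B/(4\ell)$.

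Set $g_0=\min(8\ell,2\ell/B)$. For $|g|<g_0$ and $\|u\|<2\ell$, the map $v\mapsto u-g\Theta(g,v)$ sends the ball $\|v\|\le4\ell$ into itself and has Lipschitz constant at most $1/2$. Its fixed point $v(g,u)$ is a uniform limit of holomorphic iterates. Hence Eq. (9) defines a bounded holomorphic function $S(g,u)$ with $S(0,u)=0$. Cauchy's estimate in $g$ gives $\|S_n(u)\|\le Cg_0^{-n}$.

In the coordinates (6), the Dyson equations read $u=\mathcal D(S(g,u))$, where $\mathcal D$ is defined by

$$
b=\Sigma^m,\qquad1+\rho=(1-\Sigma^RR_0)^{-1},\qquad D+K=(1+\rho)(D+\Sigma^F)(1+\rho)^T .
$$

By Eq. (5), $\mathcal D$ is holomorphic near the origin, and $\mathcal D(0)=0$. By Lemma 4, the exact cumulants correspond to $u_*=\Psi_g(0)$. For small $g$ we have $\|u_*\|\le\ell$ and $v(g,u_*)=0$. Inserting $v=0$ into Eq. (9) gives $u_*=\mathcal D(S(g,u_*))$. This proves (a).

For $1\le N\le\infty$, define

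$$
\Phi_N(u)=\mathcal D\Big(\sum_{n\le N}g^nS_n(u)\Big),\qquad\theta=|g|/g_0 .
$$

For small $\theta$, we have $\|\Phi_N(u)\|\le C\theta$ on $\|u\|<2\ell$, uniformly in $N$. The Lipschitz constant of $\Phi_N$ on $\|u\|\le\ell$ is then at most $C\theta/\ell$. Choose $g_1$ so small that every $\Phi_N$ maps this ball into itself with Lipschitz constant at most $1/2$. The unique fixed point $u_N$ satisfies $\|u_N\|\le C\theta$ and

$$
\|u_N-u_*\|\le2\|\Phi_N(u_*)-\Phi_\infty(u_*)\|\le C\theta^{N+1}. \tag{17}
$$

All maps commute with complex conjugation, so $u_N$ is real for real $g$. The Cauchy-Schwarz inequality bounds the operator norm of $K_N$ on $L^2(\mathbb R)$ by $C\|K_N\|$. After decreasing $g_1$, we have $D+K_N\ge3$, and Eq. (6) shows that $F_N$ is positive semi-definite.

If $U=0$, then $f$ vanishes at negative times. So do $a$, $T$ and $Y_<$ whenever their first argument is negative. By Eq. (8), $v$ and $u$ agree at such times, and therefore $S$ and $u_N$ vanish there. The cumulants at $t=0$ are thus the prescribed ones. This proves (b).

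It remains to insert Eq. (17) into Eq. (6). The bound on the mean is immediate. The bound on the response follows from Minkowski's inequality and $|R_0(t,s)|\le e^{-3(t-s)}$. For the covariance, use $|t-s|\le(t-r)+|r-r'|+(s-r')$ to obtain

$$
\begin{aligned}
e^{|t-s|}|F_N(t,s)-F(t,s)|&\le\int_{r<t}\int_{r'<s}e^{-2(t-r)-2(s-r')}\,e^{|r-r'|}\,|K_N-K_*|(r,r')\,dr'dr\\
&\le C\|K_N-K_*\|.
\end{aligned}
$$

In the last step, split the domain at $r=r'$ and apply the Cauchy-Schwarz inequality in the earlier time. Returning to the original variables proves (c). ∎

## 3 Application to Stochastic Processes

The constants in Theorem 1 do not depend on the shape of $f$. We use this first for forces that admit no useful Taylor expansion, and then for the quadratic model.

### 3.1 Bounded Forces

Consider the scalar equation

$$
dx=[-\lambda x+gf(x)]\,dt+\sqrt D\,dW,\qquad|f|\le1,
$$

with initial law $\mathcal N(0,D/2\lambda)$. Measure time in units of $1/\lambda$ and position in units of $\sqrt{D/\lambda}$. The only remaining coupling is $g/\sqrt{\lambda D}$. Theorem 1 therefore provides universal constants $\theta_0>\theta_1>0$ and $C$ such that, in these units, the error at order $N$ is at most

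$$
C\Big(\frac{|g|}{\theta_0\sqrt{\lambda D}}\Big)^{N+1}\qquad\text{whenever}\qquad D\ge\frac{g^2}{\theta_1^2\lambda}.
$$

Any coupling is thus admissible at sufficiently strong noise.

The bound covers dry friction, $f=-\operatorname{sign}x$, and threshold non-linearities, for which the Taylor vertices at the saddle point need not exist. It also covers $f=\sin kx$ uniformly in $k$. For $|g|k\gg\lambda$, the potential of this model has many minima, shallow compared with the noise, and the deterministic flow is not contracting.

### 3.2 Quadratic Non-Linearity with Additive Noise

The main example of [1] is $dx=(\alpha x+\beta x^2)\,dt+\sqrt D\,dW$ with $\alpha,\beta>0$. In the variable $y=\sqrt{\alpha/D}\,(x+\alpha/\beta)$, with time in units of $1/\alpha$, it reads

$$
dy=(-y+\varepsilon y^2)\,dt+dW,\qquad\varepsilon=\beta\sqrt D/\alpha^{3/2}. \tag{18}
$$

The stable point is $y=0$ and the top of the barrier is $y=1/\varepsilon$. This drift violates the growth condition in Eq. (1), and convergence indeed fails. Let $\Sigma_n^R$ and $\Sigma_n^F$ denote the sums of skeleton diagrams with $n$ vertices, with the factor $\varepsilon^n$ removed.

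**Proposition 5.** *Let $R$ and $F$ be bounded below by a positive constant on $0\le s\le t\le t_f$, for some $t_f>0$. Then*

$$
\limsup_{n\to\infty}\Big(\sup_{0\le s\le t\le t_f}\big[\Sigma_n^R(t,s)+\Sigma_n^F(t,s)\big]\Big)^{1/n}=\infty .
$$

The hypothesis holds for the Ornstein-Uhlenbeck propagators. On a short interval, it also holds for every continuous solution with $F(0,0)>0$.

*Proof.* For $n\ge2$, the diagrams do not depend on $m$. Each is an integral of a product of $(3n-2)/2$ lines with a positive coefficient.

Suppose that the limit superior is finite. By positivity and homogeneity, the series then converges uniformly on any bounded set of bounded complex kernels, provided $|\varepsilon|$ is small enough. The equation for the mean has the exact term $\Sigma^m=\varepsilon(m^2+F(t,t))$.

Consider the Dyson equations on $[0,t_f]$ in integral form, with $m(0)=0$ and $F(0,0)=1$. The implicit function theorem in the supremum norm gives a solution that is holomorphic near $\varepsilon=0$. The formal solution of these equations is unique and equals the bare perturbation series. The bare series of $m(t_f)$ must therefore converge.

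This series is obtained by iterating $y=y^0+\varepsilon R_0y^2$, where $y^0$ is the centered Ornstein-Uhlenbeck process. Its $n$th term is a sum over binary trees with $n$ vertices and $n+1$ leaves. On the interval considered, both $R_0$ and the covariance of $y^0$ are at least some $c>0$. If $R_0$ and $y^0$ are replaced by one, the trees sum to $t_f^n$, because $1/(1-\varepsilon t)$ solves $\dot y=\varepsilon y^2$.

For odd $n$, the leaves have $n!!$ Wick pairings. The $n$th coefficient is thus at least $n!!\,c^{(3n+1)/2}\,t_f^n$. The radius of convergence is zero, which is a contradiction. ∎

A known remedy for divergent series is to modify the interaction at large fields [17]. Theorem 1 shows that this also works for the self-consistent equations. Fix an initial law $\mathcal N(m_0,F_0)$ with $F_0>0$, and take the constants of the theorem for $A=-1$ and $D=1$. Put $g_*=\min(g_1,g_0/2,1/2)$, and define the saturated process by

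$$
d\tilde y=[-\tilde y+g_*f_\varepsilon(\tilde y)]\,dt+dW,\qquad f_\varepsilon(y)=\min(\varepsilon y^2/g_*,\,|y|). \tag{19}
$$

Its drift agrees with that of Eq. (18) for $|y|\le g_*/\varepsilon$.

**Corollary 6.** *There are $c,C,\varepsilon_0>0$, depending only on $m_0,F_0$, such that the following holds for $0<\varepsilon\le\varepsilon_0$ and $t_f\le e^{c/\varepsilon^2}$. Condition the process (18) on $|y(t)|<1/\varepsilon$ for all $t\le t_f$. For every $N\ge1$, its mean and two-time covariance on $[0,t_f]$ differ from the order-$N$ solution for Eq. (19) by at most*

$$
C\big(2^{-N}+e^{-c/\varepsilon^2}\big).
$$

*Proof.* Since $|f_\varepsilon(y)|\le|y|$, Theorem 1 applies uniformly in $\varepsilon$. The order-$N$ solution therefore approximates the cumulants of $\tilde y$ to within $C2^{-N}$.

Drive $y$, $\tilde y$ and the Ornstein-Uhlenbeck process $y^0$ with the same noise and the same initial value. From $\tilde y=y^0+g_*R_0f_\varepsilon(\tilde y)$ and $g_*\le1/2$, we obtain

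$$
\sup_{t\le t_f}|\tilde y(t)|\le2\sup_{t\le t_f}|y^0(t)|,\qquad\sup_t\mathbb E\,\tilde y(t)^4\le C .
$$

Let $P$ be the probability that $|\tilde y|$ reaches $g_*/\varepsilon$ by time $t_f$. Gaussian tail bounds for $y^0$ on unit intervals give

$$
P\le C(1+t_f)\,e^{-c'/\varepsilon^2}.
$$

Outside this event, $y=\tilde y$ on $[0,t_f]$ and the condition of the corollary is met. Inside it, the paths that meet the condition have $|y|<1/\varepsilon$, and the contribution of $\tilde y$ is controlled by its fourth moment. The first and second moments of the two processes therefore differ by at most $C(\varepsilon^{-2}P+P^{1/2})$. Choosing $c=c'/4$ completes the proof. ∎

The conditioning plays the role of discarding escaped trajectories in the simulations of [1]. An order $N$ proportional to $\varepsilon^{-2}$ gives exponential accuracy over exponentially long times, and increasing $N$ further never spoils the bound.

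## 4 Conclusion

We have shown that the 2PI expansion is a convergent approximation scheme for SDEs with additive noise and a sufficiently small non-linearity of at most linear growth. Every order has a global solution with a valid covariance. The error in the mean, covariance and response decreases geometrically with the order and does not grow with time. The initial states (2) are covered without higher Legendre transforms, at the cost of solving the same equations along a stationary prehistory. For the quadratic model, the series diverges, while its saturated version converges and describes the non-escaping process to exponential accuracy.

The result has definite limits. The coupling must be small relative to the scales set by damping and noise, and the bare series converges in this regime as well. We have not evaluated the constants, which depend on the dimension, so we do not claim that the numerical parameters of [1] lie within the proven range. The proof also requires non-degenerate additive noise and a positive initial covariance.

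Natural next steps are multiplicative noise and bounds that are uniform in the size of a network. It also remains open whether the self-consistent expansion of an SDE can converge at couplings where the bare one does not.
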